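\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ost}{\Omega_S(t)}
\newcommand{\oft}{\Omega_F(t)}
\newcommand{\DD}{\Delta_D^{-1}}
\newcommand{\br}{\overline\rho}
\newcommand{\bt}{\overline\vartheta}
\newcommand{\wr}{}
\newcommand{\trho}{\widetilde\rho}
\newcommand{\tth}{\widetilde\vartheta}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\tl}{\widetilde\ell}

\begin{document}

\title[A rigid body in a Navier-Stokes-Fourier fluid]{A Short Proof of Strong Well-Posedness for a Rigid Body in a Compressible Navier-Stokes-Fourier Fluid}
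\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a thermally insulating rigid body moving in a bounded container filled with a viscous heat conducting gas. Haak, Maity, Takahashi and Tucsnak proved that this system has a unique strong $L^p$-$L^q$ solution, for a short time if the data are arbitrary and for all times if they are close to an equilibrium. We give a simpler proof of both results. It needs maximal regularity only for the heat and Lam\'e equations with homogeneous boundary conditions. Two short computations with the Dirichlet Laplacian and an energy inequality replace the spectral analysis of the coupled system and the theory of inhomogeneous boundary data. One estimate of the nonlinear terms serves for both theorems.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and Main Results}

\section{Introduction}

This paper concerns the free boundary problem for an insulating rigid body in a viscous heat conducting gas. Haak, Maity, Takahashi and Tucsnak \cite{HMTT} established its local well-posedness in $L^p$-$L^q$ spaces, and its global well-posedness near an equilibrium. Our aim is to prove these two theorems more simply, without strengthening the hypotheses or weakening the conclusions.

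We first recall some earlier work. For a body in a barotropic gas, weak solutions were constructed by Desjardins and Esteban \cite{DE} and by Feireisl \cite{F}. Boulakia and Guerrero \cite{BG} obtained global strong solutions in Hilbert spaces, and Hieber and Murata \cite{HM} obtained local ones in $L^p$-$L^q$ spaces. The method of \cite{HMTT} builds on Enomoto and Shibata \cite{ES}, and was carried over to elastic plates by Maity and Takahashi \cite{MT}. It treats the two theorems separately. The global one rests on the $\mathcal R$-sectoriality of a fluid-structure operator and on a study of its resolvent in the right half-plane. This study involves the Stokes system and a Lam\'e system with a complex coefficient. The latter also appears in the work of Danchin and Tolksdorf \cite{DT} on the gas alone. Moreover, in \cite{HMTT} the insulation condition leads to Neumann data in vector-valued Lizorkin-Triebel spaces.

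The present proof differs from these in three respects.
\begin{itemize}
\item No resolvent is studied. The linearized density is a sum of two terms, each of which solves a damped ordinary differential equation up to terms of lower order. An energy inequality controls all terms of lower order, among them the force on the body.
\item No function space on the boundary is used. Neumann data are lifted by an explicit operator which does not involve time.
\item The nonlinear terms are estimated once. We take the inverse deformation gradient as an unknown, so that the system is polynomial and Lipschitz bounds follow from multilinearity. Both theorems are then perturbations of a state of rest, which in the local case is the gas at zero temperature.
\end{itemize}

Several ingredients are borrowed. The rotating Lagrangian frame and the triangular solution of the linear problem for short times come from \cite{HMTT}. The splitting of the density rests on a property of the Cosserat operator which goes back to Mikhlin \cite{Mi}. We prove it by Crouzeix's argument \cite{C}; see also \cite{CCDL}, and Weyers \cite{W} for the $L^q$ theory. The splitting is a version, adapted to the no-slip condition, of the effective viscous flux and effective velocity methods \cite{Ho,Ha}. A related decomposition in a disc is used in \cite{WZ}, and our two damping rates correspond to the essential spectrum found in \cite{FFMM}. Combining energy and $L^p$ estimates is in the spirit of Mucha and Zaj\k{a}czkowski \cite{MZ}. Correcting the energy by the Bogovskii operator is a standard device (see, for instance, \cite{FZZ}). Time derivatives of data are also measured in $W^{-1,q}$ in the theory of the Stokes system with Neumann conditions (see, for instance, \cite{O}). No result of \cite{HMTT} is used.

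The paper is organized as follows. Section~\ref{s:main} states the results, and Section~\ref{s:not} lists the notation and the classical facts that we quote. Part 2 proves the local theorem, with a change of variables and nonlinear estimates that also cover the global case. Part 3 treats the linear system on the half-line and deduces the global theorem.

\section{The Main Results}\label{s:main}

Let $\Omega\subset\R^3$ be a smooth bounded domain. The body initially occupies a smooth domain $S\subset\Omega$ with
\[
\dist(S,\partial\Omega)\geq\nu>0,
\]
and the gas occupies $F=\Omega\setminus\overline S$. As is tacit in \cite{HMTT}, $F$ is connected. (If it is not, the two theorems and their proofs remain valid, with mean values taken on each component.) At time $t$ the body and the gas occupy $\ost=a(t)+Q(t)S$ and $\oft=\Omega\setminus\overline{\ost}$, where $Q(t)\in SO(3)$. The density, velocity and temperature satisfy in $\oft$
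\begin{equation}\label{gas}
\begin{cases}
\partial_t\rho+\div(\rho u)=0,\\
\rho(\partial_tu+(u\cdot\nabla)u)=\div\sigma,\\
c_v\rho(\partial_t\vartheta+u\cdot\nabla\vartheta)-\kappa\Delta\vartheta=\sigma:\nabla u,
\end{cases}
\end{equation}
where $(\nabla u)_{ij}=\partial_ju_i$ and
\[
\sigma=\mathbb S(\nabla u)-R\rho\vartheta I,\qquad \mathbb S(G)=\mu(G+G^\top)+\alpha(\operatorname{tr}G)I.
\]
The constants $R$, $c_v$, $\kappa$, $\mu$ and $\alpha+\frac23\mu$ are positive.

The body has mass $m>0$ and inertia tensor $J=QJ_0Q^\top$, with $J_0$ symmetric and positive definite. Let $n$ be the unit normal pointing out of the gas, and let $A(\omega)$ be the matrix of $y\mapsto\omega\times y$. Newton's laws read
\begin{equation}\label{body}
m\ddot a=-\int_{\partial\ost}\sigma n,\qquad
J\dot\omega=(J\omega)\times\omega-\int_{\partial\ost}(x-a)\times\sigma n,\qquad \dot Q=A(\omega)Q.
\end{equation}
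The boundary and initial conditions are
\begin{gather}
u=0\ \text{ on }\partial\Omega,\qquad u=\dot a+\omega\times(x-a)\ \text{ on }\partial\ost,\qquad \partial_n\vartheta=0\ \text{ on }\partial\oft,\label{bc}\\
(\rho,u,\vartheta,\dot a,\omega)(0)=(\rho_0,u_0,\vartheta_0,\ell_0,\omega_0),\qquad a(0)=0,\qquad Q(0)=I.\label{ic}
\end{gather}

Throughout the paper,
\[
2<p<\infty,\qquad 3<q<\infty,\qquad \frac1p+\frac1{2q}\neq\frac12 .
\]
These exponents, the sets $\Omega$ and $S$, and the physical constants are fixed, and we do not record the dependence on them. We set
\[
B=B^{2(1-1/p)}_{q,p}(F)=(L^q(F),W^{2,q}(F))_{1-1/p,p},\qquad
\mathcal I=W^{1,q}(F)\times B^3\times B\times\R^6 .
\]
An element $(\rho_0,u_0,\vartheta_0,\ell_0,\omega_0)$ of $\mathcal I$ is \emph{compatible} if
\[
u_0=0\text{ on }\partial\Omega,\qquad u_0=\ell_0+\omega_0\times y\text{ on }\partial S,\qquad
\partial_n\vartheta_0=0\text{ on }\partial F\ \text{ if }\ \tfrac1p+\tfrac1{2q}<\tfrac12 .
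\]

A \emph{strong solution} on $[0,T]$ is a solution of \eqref{gas}--\eqref{ic} such that $a\in W^{2,p}(0,T)$, $\omega\in W^{1,p}(0,T)$, $\overline{\ost}\subset\Omega$, $u$ is bounded, and
\[
t\mapsto\|\rho\|_{W^{1,q}(\oft)}+\|(u,\vartheta)\|_{W^{2,q}(\oft)}+\|\partial_t(\rho,u,\vartheta)\|_{L^q(\oft)}\quad\text{belongs to }L^p(0,T).
\]
Uniqueness will be proved in this class, which does not refer to a parametrization of $\oft$. Spaces of functions on $\Omega_F(\cdot)$ are defined by pulling back to $F$. As in the proofs of \cite{HMTT}, we pull back by the flow $X$ of $u$.

\begin{thm}\label{t:loc}
For every $M>0$ there is $T>0$ with the following property. If the data are compatible and
\begin{equation}\label{M}
\|(\rho_0,u_0,\vartheta_0,\ell_0,\omega_0)\|_{\mathcal I}\leq M,\qquad 1/M\leq\rho_0\leq M,
\end{equation}
then \eqref{gas}--\eqref{ic} has a unique strong solution on $[0,T]$. It satisfies
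\begin{gather*}
\rho\in W^{1,p}(0,T;W^{1,q}(\Omega_F(\cdot)))\cap C([0,T];W^{1,q}(\Omega_F(\cdot))),\\
u,\vartheta\in L^p(0,T;W^{2,q}(\Omega_F(\cdot)))\cap W^{1,p}(0,T;L^q(\Omega_F(\cdot)))\cap C([0,T];B^{2(1-1/p)}_{q,p}(\Omega_F(\cdot))).
\end{gather*}
Moreover, $1/(2M)\leq\rho\leq2M$ and $\dist(\ost,\partial\Omega)\geq\nu/2$ on $[0,T]$.
\end{thm}

In the second theorem, norms are taken over $(0,\infty)$ and $\Omega_F(\cdot)$.

\begin{thm}\label{t:glob}
Let $\br,\bt>0$. There is $\eta_0>0$ such that for every $\eta\in(0,\eta_0)$ there are $\delta_0,C>0$ with the following property. If $0<\delta<\delta_0$, the data are compatible and
\[
\|(\rho_0-\br,u_0,\vartheta_0-\bt,\ell_0,\omega_0)\|_{\mathcal I}\leq\delta,
\]
then \eqref{gas}--\eqref{ic} has a unique strong solution for all times, and
\begin{multline}\label{decay}
\|\rho-\br\|_{L^\infty(W^{1,q})}+\|e^{\eta t}\nabla\rho\|_{W^{1,p}(L^q)}
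+\|e^{\eta t}(\partial_t\rho,\partial_tu,\partial_t\vartheta,\nabla\vartheta,\nabla^2\vartheta)\|_{L^p(L^q)}\\
+\|e^{\eta t}u\|_{L^p(W^{2,q})}+\|(e^{\eta t}u,\vartheta-\bt)\|_{L^\infty(B^{2(1-1/p)}_{q,p})}
+\|a\|_{L^\infty}+\|e^{\eta t}(\dot a,\omega)\|_{W^{1,p}}\leq C\delta .
\end{multline}
Moreover, $\rho\geq\br/2$ and $\dist(\ost,\partial\Omega)\geq\nu/2$ for all $t\geq0$.
\end{thm}

In \cite{HMTT} the mean value of $\rho_0$ is assumed to be $\br$. We need this only for the following consequence.

\begin{cor}\label{c:dec}
If, in addition, $\int_F\rho_0=\br\,|F|$, then for all $t\geq0$
\[
\|\rho(t)-\br\|_{W^{1,q}(\oft)}+\|u(t)\|_{B^{2(1-1/p)}_{q,p}(\oft)}+|\dot a(t)|+|\omega(t)|\leq C\delta e^{-\eta t}.
\]
\end{cor}

\section{Notation and Classical Results}\label{s:not}

From now on, spaces in $y$ are taken over $F$ and spaces in $t$ over $(0,T)$. We write $W^{2,1}_{q,p}=L^p(W^{2,q})\cap W^{1,p}(L^q)$. We shall often use that $B\subset W^{1,q}\subset L^\infty$ and that $W^{1,q}$ is an algebra. Apart from the usual Sobolev and Poincar\'e inequalities, we quote four facts.

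First, $W^{2,1}_{q,p}\subset C([0,T];B)$ by \cite[Theorem III.4.10.2]{A}, and
\begin{equation}\label{trace}
\|z\|_{L^\infty(B)}\leq C\big(\|z(0)\|_B+\|z\|_{W^{2,1}_{q,p}}\big)
\end{equation}
with $C$ independent of $T\leq\infty$. (Subtract an extension of $z(0)$ to the half-line, and extend the remainder by reflection at $T$ and then by zero.)

Second, the inverse $\DD$ of the Dirichlet Laplacian is bounded from $W^{k,q}$ to $W^{k+2,q}\cap W^{1,q}_0$ for $k=-1,0,1$, and it preserves $C^\infty(\overline F)$; see \cite[Chapter 9]{GT} and \cite{S}.

Third, there is a bounded linear operator $\mathbf b$, the Bogovskii operator, from the functions of $L^2$ with mean zero to $(H^1_0)^3$, such that $\div\mathbf b\varphi=\varphi$; see \cite[Section III.3]{G}.

The fourth fact is maximal regularity for the Lam\'e and heat equations.

\begin{prop}\label{p:mr}
Let $\varrho\in C(\overline F)$ be positive and let $T<\infty$. Consider $\varrho\,\partial_tz-\mathcal Az=f$, $z(0)=z_0$, where either $\mathcal Az=\div\mathbb S(\nabla z)$ and $z=0$ on $\partial F$, or $\mathcal Az=\kappa\Delta z$ and $\partial_nz=0$ on $\partial F$. Let $f\in L^p(L^q)$. Let $z_0\in B$ satisfy the boundary condition, in the second case only if $\frac1p+\frac1{2q}<\frac12$. Then there is a unique solution $z\in W^{2,1}_{q,p}$, and
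\begin{equation}\label{mr}
\|z\|_{W^{2,1}_{q,p}}\leq C\big(\|z_0\|_B+\|f\|_{L^p(L^q)}+\|z\|_{L^p(L^q)}\big)
\end{equation}
with $C$ independent of $T$. For $T\leq1$ the last term can be omitted, and $C$ is uniform for $\varrho$ in a compact set of positive functions.
\end{prop}

See \cite[Theorem 2.3]{DHP} and \cite[Theorem 6.3.2]{PS}. The estimate is given there on the half-line and without its last term, for $\partial_t+\lambda_0$ with $\lambda_0$ large in place of $\partial_t$. To get \eqref{mr}, add $\lambda_0\varrho z$ to $f$ and extend the sum by zero. For $T\leq1$, consider $e^{-\lambda_0t}z$ instead. A small change of $\varrho$ in $C(\overline F)$ is absorbed by the left-hand side, which gives the uniformity.

We treat two cases together. Each consists of a time interval, a weight $e^{\eta t}$, a state of rest $(\rho_*,\vartheta_*)$ and a number $\varepsilon$:
\[
\begin{array}{lllll}
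\text{(L)}\quad & T\leq1,\quad &\eta=0,\quad &(\rho_*,\vartheta_*)=(\rho_0,0),\quad &\varepsilon=T^\gamma,\ \text{ where }\gamma=(1-3/q)/p;\\[2pt]
\text{(G)} & T=\infty,&\eta>0,&(\rho_*,\vartheta_*)=(\br,\bt),&\varepsilon=1.
\end{array}
\]
In both cases the pressure $\pi_*=R\rho_*\vartheta_*$ is constant. Constants may depend on $M$ in case (L), and on $\br,\bt,\eta$ in case (G), but never on $T$.

Let $L^p_\eta=e^{-\eta t}L^p$ and $\mathbb G=L^p_\eta(W^{1,q})\cap L^\infty(L^q)$. For any Banach space $Y$,
\begin{equation}\label{eps}
\|\varphi\|_{L^1(Y)}\leq C\varepsilon\|\varphi\|_{L^p_\eta(Y)},\qquad
\|\varphi\|_{L^p_\eta(L^\infty)}\leq C\varepsilon\|\varphi\|_{\mathbb G}.
\end{equation}
Both follow from H\"older's inequality, the second one with $\|\varphi\|_{L^\infty}\leq C\|\varphi\|_{L^q}^{1-3/q}\|\varphi\|_{W^{1,q}}^{3/q}$ in case (L) and with $W^{1,q}\subset L^\infty$ in case (G).

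Fix $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $\overline S$. For $\xi=(\tl,\tom)\in\R^6$ and a matrix field $\Sigma$, set
\[
E\xi=\chi\,(\tl+\tom\times y),\qquad \mathbb M\xi=(m\tl,J_0\tom),\qquad
\mathcal T\Sigma=\Big(\int_{\partial S}\Sigma n,\ \int_{\partial S}y\times\Sigma n\Big).
\]
By the divergence theorem, $\mathcal T$ vanishes on constant symmetric matrices. Hence
\begin{equation}\label{T}
|\mathcal T\Sigma|\leq C\|\Sigma\|_{L^\infty},\qquad\text{and}\qquad|\mathcal T\Sigma|\leq C\|\nabla\Sigma\|_{L^q}\ \text{ if }\Sigma=\Sigma^\top .
\end{equation}

The solution space $\mathcal S$ consists of all $U=(H,r,v,\theta,\xi)$, where $H$ is a matrix field with $H(0)=0$ and $v=E\xi$ on $\partial F$, for which
\begin{multline*}
\|U\|=\|\partial_tH\|_{\mathbb G}+\|r(0)\|_{W^{1,q}}+\|(v,\theta)\|_{L^\infty(B)}+\|\xi\|_{L^\infty}+\|(\xi,\dot\xi)\|_{L^p_\eta}\\
+\|(\partial_tr,\nabla v,\nabla\theta)\|_{L^p_\eta(W^{1,q})}+\|(\nabla r,\partial_tv,\partial_t\theta)\|_{L^p_\eta(L^q)}<\infty .
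\end{multline*}
Note that $H$, $r$ and $\theta$ are not required to decay. We let $\mathcal S_*=\{U\in\mathcal S: r(0)=0\}$ in case (L) and $\mathcal S_*=\mathcal S$ in case (G). Source terms $f=(f_0,f_1,f_2,f_3,g,w)$ belong to
\[
\mathcal B=\mathbb G^{3\times3}\times L^p_\eta(W^{1,q})\times L^p_\eta(L^q)^3\times L^p_\eta(L^q)\times(L^p_\eta)^6\times\{w\in e^{-\eta t}W^{2,1}_{q,p}: w(0)=0\}.
\]
Finally, $d\in C^\infty(\overline F)$ is a function equal to $-\dist(\cdot,\partial F)$ near $\partial F$. Thus $\nabla d=n$ on $\partial F$, and $|\nabla d|=1$ nearby.

\part{Local Existence and Uniqueness}

\section{The System in Lagrangian Variables}\label{s:lag}

Let $\partial_tX=u(t,X)$ and $X(0,y)=y$. We introduce
\[
Z=(\nabla X)^{-1}Q,\quad \trho=\rho\circ X,\quad v=Q^\top u\circ X,\quad\tth=\vartheta\circ X,\quad \xi=(\tl,\tom)=(Q^\top\dot a,Q^\top\omega).
\]
For any matrix field $Z$, let $\nabla_Z$ and $\div_Z$ be obtained by replacing $\partial_j$ with $\sum_kZ_{kj}\partial_k$. The chain rule gives
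\[
\nabla_Z\tth=Q^\top(\nabla\vartheta)\circ X,\qquad\nabla_Zv=(\nabla v)Z=Q^\top(\nabla u\circ X)Q .
\]
Therefore $\Sigma=Q^\top(\sigma\circ X)Q$ equals $\mathbb S(\nabla_Zv)-R\trho\tth I$. We also have $\dot Q=QA(\tom)$ and $\partial_t\nabla X=Q\nabla v$. On $\partial S$ the map $X$ is the isometry $y\mapsto a+Qy$, and the normal to $\partial\oft$ at $X(t,y)$ is parallel to $QZ^\top n(y)$. So \eqref{gas}--\eqref{bc} becomes
\begin{equation}\label{lag}
\begin{cases}
\partial_tZ+Z\nabla_Zv-ZA(\tom)=0,\qquad Z(0)=I,\\
\partial_t\trho+\trho\div_Zv=0,\\
\trho\,(\partial_tv+\tom\times v)=\div_Z\Sigma,\\
c_v\trho\,\partial_t\tth-\kappa\div_Z\nabla_Z\tth=\Sigma:\nabla_Zv,\\
\mathbb M\dot\xi+(m\tom\times\tl,\ \tom\times J_0\tom)+\mathcal T\Sigma=0,\\
v=E\xi,\quad ZZ^\top n\cdot\nabla\tth=0\quad\text{on }\partial F.
\end{cases}
\end{equation}
This system is polynomial in its unknowns. We write
\[
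Z=I+H,\qquad\trho=\rho_*+r,\qquad\tth=\vartheta_*+\theta,\qquad U=(H,r,v,\theta,\xi).
\]

\begin{lem}\label{l:equiv}
\textup{(a)} In case \textup{(L)}, every strong solution yields a solution $U\in\mathcal S_*$ of \eqref{lag}.

\textup{(b)} In both cases there is $c>0$ such that every solution $U\in\mathcal S_*$ of \eqref{lag} with $\varepsilon\|U\|\leq c$ comes from a strong solution. This solution satisfies $|r|\leq\rho_*/2$ and $\dist(\ost,\partial\Omega)\geq\nu/2$. Composition with $X(t)$ preserves the norms of $L^q$, $W^{1,q}$, $W^{2,q}$ and $B$, up to constants independent of $t$.
\end{lem}

\begin{proof}
(a) Extend $u$ by the rigid velocity in $\ost$ and by zero outside $\Omega$. The extension is bounded and belongs to $L^p(W^{1,\infty}(\R^3))$. Hence $(t,y)\mapsto(t,X(t,y))$ is bi-Lipschitz, and $X(t)$ maps $F$ onto $\oft$. Differentiating the equation of the flow twice in $y$, we get $X\in W^{1,p}(W^{2,q})$ by Gronwall's lemma. Thus $Z\in L^\infty(W^{1,q})$, and the chain rule gives $v,\tth\in W^{2,1}_{q,p}$ and \eqref{lag}. By \eqref{trace} and the first two equations, $\partial_tZ\in\mathbb G$ and $\trho=\rho_0\exp(-\int_0^t\div_Zv)\in W^{1,p}(W^{1,q})$.

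(b) Extend $v$ by $\tl+\tom\times y$ in $S$ and by zero outside $\Omega$. Define $Q$, $a$ and $X$ by
\[
\dot Q=QA(\tom),\quad Q(0)=I,\qquad a=\int_0^tQ\tl,\qquad X=y+\int_0^tQv .
\]
Then $X=a+Qy$ on $\overline S$, and $X=y$ outside $\Omega$. By Poincar\'e's inequality for $v-E\xi$, we have $\|v\|_{L^p_\eta(W^{2,q})}\leq C\|U\|$. So \eqref{eps} bounds by $C\varepsilon\|U\|$ the norm of $X-y$ in $L^\infty(W^{2,q})$, its Lipschitz constant on $\R^3$, and $\sup|r|$.

For small $c$ we therefore have $|r|\leq\rho_*/2$, and $X(t)$ is a bi-Lipschitz bijection of $\R^3$ with $|X(t,y)-X(t,y')|\geq\frac12|y-y'|$. It follows that $X(t)$ is a $C^1$-diffeomorphism of $\overline F$ onto $\overline{\oft}$, and that $\dist(\ost,\partial\Omega)\geq\nu/2$. The assertion on norms follows from the chain rule and, for $B$, from interpolation. Finally $Z=(\nabla X)^{-1}Q$, because both sides solve the ordinary differential equation in the first line of \eqref{lag}. The computation leading to \eqref{lag} can thus be reversed.
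\end{proof}

The next lemma lifts the nonlinear part of the Neumann condition.

\begin{lem}\label{l:lift}
The operator $N\varphi=\div\big((\DD\varphi)\nabla d\big)$ is bounded from $W^{1,q}$ to $W^{2,q}$, and $\partial_nN\varphi=\varphi$ on $\partial F$. Moreover,
\begin{equation}\label{lift}
\|N(b\cdot\nabla\theta)\|_{L^q}\leq C\|b\|_{W^{1,q}}\|\theta\|_{L^q}.
\end{equation}
\end{lem}

\begin{proof}
By the properties of $\DD$, the operator $N$ is bounded from $W^{k,q}$ to $W^{k+1,q}$ for $k=-1,0,1$. To check the boundary identity we may take $\varphi$ smooth. Near $\partial F$ we then have $\DD\varphi=d\,\zeta$ with $\zeta$ smooth, and $N\varphi=\zeta+d\,\nabla d\cdot\nabla\zeta+d\,\zeta\Delta d$. Hence, on $\partial F$,
\[
\partial_nN\varphi=2\partial_n\zeta+\zeta\Delta d=\Delta(d\,\zeta)=\varphi .
\]
For \eqref{lift}, write $b\cdot\nabla\theta=\div(\theta b)-\theta\div b$. Since $q>3$, we have $b\in L^\infty$ and $L^{q/2}\subset W^{-1,q}$. So both terms are bounded in $W^{-1,q}$ by $C\|b\|_{W^{1,q}}\|\theta\|_{L^q}$.
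\end{proof}

We split the stress as $\Sigma=-\pi_*I+\sigma_l+\Sigma_2$, where
\[
\sigma_l=\mathbb S(\nabla v)-R(\vartheta_*r+\rho_*\theta)I,\qquad\Sigma_2=\mathbb S(\nabla_Hv)-Rr\theta I,
\]
and we consider the linear system
\begin{equation}\label{lin}
\begin{cases}
\partial_tH+\nabla v-A(\tom)=f_0,\\
\partial_tr+\rho_*\div v=f_1,\\
\rho_*\partial_tv-\div\sigma_l=f_2,\\
c_v\rho_*\partial_t\theta-\kappa\Delta\theta+\pi_*\div v=f_3,\\
\mathbb M\dot\xi+\mathcal T\sigma_l=g,\\
\partial_n\theta=\partial_nw\ \text{ on }\partial F,\qquad (r,v,\theta,\xi)(0)=U_0 .
\end{cases}
\end{equation}
For $U\in\mathcal S$, the system \eqref{lag} with its initial conditions is equivalent to \eqref{lin} with $U_0=(\rho_0-\rho_*,u_0,\vartheta_0-\vartheta_*,\ell_0,\omega_0)$ and $f=\mathcal N(U)$. Here $\mathcal N(U)$ has the components
\begin{equation}\label{N}
\begin{aligned}
f_0&=-H\nabla v-Z\nabla_Hv+HA(\tom),\\
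f_1&=-r\div v-\trho\div_Hv,\\
f_2&=-r\partial_tv+\div_H\sigma_l+\div_Z\Sigma_2-\trho\,\tom\times v,\\
f_3&=-c_vr\partial_t\theta+\kappa\div_H\nabla\theta+\kappa\div_Z\nabla_H\theta-\pi_*\div_Hv+(\sigma_l+\Sigma_2):\nabla_Zv,\\
g&=-\mathcal T\Sigma_2-(m\tom\times\tl,\ \tom\times J_0\tom),\\
w&=N(b\cdot\nabla\theta),\qquad b=-(H+H^\top+HH^\top)\nabla d .
\end{aligned}
\end{equation}

We now prove the local theorem from two estimates, which are established in Sections~\ref{s:short} and \ref{s:nl}. In case (L) with $T$ small, Proposition~\ref{p:short} shows that \eqref{lin} is uniquely solvable, with
\begin{equation}\label{CL}
\|U\|\leq C_L\big(\|U_0\|_{\mathcal I}+\|f\|_{\mathcal B}\big).
\end{equation}
In both cases, Proposition~\ref{p:nl} shows that $\mathcal N(0)=0$ and
\begin{equation}\label{CN}
\|\mathcal N(U)-\mathcal N(U')\|_{\mathcal B}\leq C_N\varepsilon\Lambda(1+\Lambda)^2\|U-U'\|\qquad(U,U'\in\mathcal S_*,\ \|U\|,\|U'\|\leq\Lambda).
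\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:loc}]
\emph{Existence.} Let $\Phi(U)$ be the solution of \eqref{lin} with $f=\mathcal N(U)$. Suppose that
\begin{equation}\label{fix}
2C_L\|U_0\|_{\mathcal I}\leq\Lambda,\qquad 2C_LC_N\varepsilon\Lambda(1+\Lambda)^2\leq1,\qquad\varepsilon\Lambda\leq c .
\end{equation}
By \eqref{CL} and \eqref{CN}, $\Phi$ maps the closed ball of radius $\Lambda$ of $\mathcal S_*$ into itself, with Lipschitz constant at most $1/2$. By Lemma~\ref{l:equiv}(b), its fixed point gives a strong solution. In case (L), \eqref{fix} holds for $\Lambda=2C_LM$ and $T$ small in terms of $M$. The stated regularity follows from $(\rho,u,\vartheta)\circ X=(\rho_0+r,Qv,\theta)$ and \eqref{trace}. The bounds on $\rho$ and on the distance are given by the lemma.

\emph{Uniqueness.} By Lemma~\ref{l:equiv}(a), two strong solutions with the same data give solutions $U,U'$ of \eqref{lag}. Their norms on $(0,\tau)$ stay bounded as $\tau\to0$. Their difference solves \eqref{lin} with zero initial data, so \eqref{CL} and \eqref{CN} give $\|U-U'\|\leq C\tau^\gamma\|U-U'\|$ on $(0,\tau)$. Thus the solutions agree for a short time. If they agree on $[0,t_0)$, they agree at $t_0$ by continuity, and $\rho(t_0)$ is a positive function in $W^{1,q}$. We can then repeat the argument with $\Omega_F(t_0)$ as reference domain. Hence they agree on their whole common interval.
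\end{proof}

\section{The Linear Problem on a Short Time Interval}\label{s:short}

\begin{prop}\label{p:short}
Let $\eta=0$, and let $(\rho_*,\vartheta_*)$ be either of the two states of rest. There are $T_0\in(0,1]$ and $C_L$, depending only on $M$ or on $(\br,\bt)$, with the following property. For $T\leq T_0$, compatible $U_0\in\mathcal I$ and $f\in\mathcal B$, the system \eqref{lin} has a unique solution $U\in\mathcal S$, and \eqref{CL} holds.
\end{prop}

\begin{proof}
Replacing $\theta$ by $\theta-w$ changes $f_2$, $f_3$ and $g$ by terms bounded by $C\|f\|_{\mathcal B}$. In view of \eqref{trace}, we may therefore assume $w=0$.

First delete the terms $R\nabla(\vartheta_*r+\rho_*\theta)$, $\pi_*\div v$ and $\mathcal T\sigma_l$ from \eqref{lin}. The remaining system is triangular. We obtain $\xi$ by integration in time, then $v-E\xi$ and $\theta$ from Proposition~\ref{p:mr}, and finally $r$ and $H$ by integration. Together with \eqref{trace}, this gives \eqref{CL} for $T\leq1$. The constant is uniform, because the densities satisfying \eqref{M} form a compact subset of $C(\overline F)$.

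The first two deleted terms are bounded in $L^\infty(L^q)$ by $C\|U\|$, and $\|\sigma_l\|_{\mathbb G}\leq C\|U\|$. By \eqref{eps} and \eqref{T}, the deleted terms form an operator from $\mathcal S$ to $\mathcal B$ of norm at most $CT^\gamma$. For small $T$ they can be restored by a Neumann series.
\end{proof}

\section{The Nonlinear Terms}\label{s:nl}

\begin{prop}\label{p:nl}
In both cases, $\mathcal N$ maps $\mathcal S_*$ to $\mathcal B$, vanishes at $0$ and satisfies \eqref{CN}.
\end{prop}

\begin{proof}
After substituting $Z=I+H$ and $\trho=\rho_*+r$ in \eqref{N}, we see that $\mathcal N$ is a finite sum of monomials in $U$ of degree $2$, $3$ or $4$. It suffices to show that the corresponding multilinear maps have norm at most $C\varepsilon$. We estimate each factor separately, so it does not matter whether different factors come from the same $U$.

Let $\|U\|\leq1$. We call a function \emph{bounded} in a space if its norm is at most $C$, and \emph{small} if its norm is at most $C\varepsilon$. The factors have the following properties.
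\begin{itemize}
\item[(i)] $\rho_*,H,r,v,\theta,\xi$ are bounded in the algebra $L^\infty(W^{1,q})$, and $H,r$ are small there. This follows from \eqref{eps}, since $H(0)=0$ and, in case (L), $r(0)=0$. Elements of this algebra are multipliers on $\mathbb G$, $L^p_\eta(W^{1,q})$, $L^p_\eta(L^q)$, $L^p_\eta(L^\infty)$ and $L^\infty(L^q)$.
\item[(ii)] $\nabla v,\nabla\theta,\xi,\partial_tH$ are bounded in $\mathbb G$. By \eqref{eps}, they are small in $L^p_\eta(L^\infty)$.
\item[(iii)] $\partial_tv,\partial_t\theta,\nabla\sigma_l$ are bounded in $L^p_\eta(L^q)$, and $\nabla r$ is small there. In case (G) this is contained in the definition of $\|U\|$. In case (L) we also use that $\nabla r$ and $\theta\nabla\rho_*$ are bounded in $L^\infty(L^q)$.
\end{itemize}

\emph{The terms $f_0$ and $f_1$.} By (i) and (ii), $f_0$, $f_1$, $\nabla_Hv$ and $\nabla_H\theta$ are small in $\mathbb G$.

\emph{The terms $f_2$, $f_3$ and $g$.} The function $\nabla(r\theta)=r\nabla\theta+\theta\nabla r$ is small in $L^p_\eta(L^q)$, and hence so is $\nabla\Sigma_2$. This takes care of $\div_Z\Sigma_2$ and, by \eqref{T}, of $\mathcal T\Sigma_2$. The terms $\div_Z\nabla_H\theta$ and $\pi_*\div_Hv$ are covered by the previous paragraph. Each of $r\partial_tv$, $r\partial_t\theta$, $\div_H\sigma_l$ and $\div_H\nabla\theta$ is the product of $r$ or $H$ with a function bounded in $L^p_\eta(L^q)$. There remains the last term of each of $f_2$, $f_3$ and $g$. It is the product of $\tom$ or $\nabla v$, which are small in $L^p_\eta(L^\infty)$, with a function bounded in $L^\infty(L^q)$.

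\emph{The term $w$.} The field $b$ is small in $L^\infty(W^{1,q})$, its time derivative is small in $L^p_\eta(L^\infty)$, and $b(0)=0$. By Lemma~\ref{l:lift}, $w$ is small in $L^p_\eta(W^{2,q})$ and $w(0)=0$. Finally, by Leibniz' rule and \eqref{lift},
\[
\|\partial_tw\|_{L^p_\eta(L^q)}\leq C\|\partial_tb\|_{L^p_\eta(L^\infty)}\|\nabla\theta\|_{L^\infty(L^q)}+C\|b\|_{L^\infty(W^{1,q})}\|\partial_t\theta\|_{L^p_\eta(L^q)}\leq C\varepsilon .\qedhere
\]
\end{proof}

\part{Global Existence}

\section{Background on the Cosserat Operator}

The Cosserat operator $K=\div\DD\nabla$ is bounded on $L^q$ and on $W^{1,q}$. In the whole space it would be the identity. The next lemma says that, modulo a smoothing operator, the boundary adds only the eigenvalue $1/2$. The proof follows Crouzeix \cite{C}.

\begin{lem}\label{l:cos}
The operator $K_0=(2K-1)(K-1)$ is bounded from $L^q$ to $W^{1,q}$.
\end{lem}

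\begin{proof}
Let $r\in C^\infty(\overline F)$. Since $\Delta Kr=\Delta r$, the function $h=(K-1)r$ is harmonic, and so is $K_0r=(2K-1)h$. Set
\[
\psi=\DD\nabla h,\qquad\zeta=2\nabla d\cdot\psi-d\,h .
\]
Then $\zeta=0$ on $\partial F$. The two terms $2\nabla d\cdot\nabla h$ cancel in $\Delta\zeta$, leaving
\[
\Delta\zeta=4\nabla^2d:\nabla\psi+2\nabla\Delta d\cdot\psi-h\Delta d .
\]
Since $\|\psi\|_{W^{1,q}}\leq C\|h\|_{L^q}$, we get $\|\zeta\|_{W^{2,q}}\leq C\|r\|_{L^q}$. On $\partial F$ we have $\psi=0$, hence $\div\psi=n\cdot\partial_n\psi$ and
\[
\nabla d\cdot\nabla\zeta=2\div\psi-h=K_0r .
\]
The harmonic function $K_0r$ therefore equals $(1-\DD\Delta)(\nabla d\cdot\nabla\zeta)$. It follows that $\|K_0r\|_{W^{1,q}}\leq C\|r\|_{L^q}$, and we conclude by density.
\end{proof}

\section{The Linear Problem on the Half-Line}

\begin{prop}\label{p:long}
There is $\eta_0>0$, depending only on $\br$ and $\bt$, such that the following holds in case \textup{(G)} with $0<\eta<\eta_0$. For compatible $U_0\in\mathcal I$ and $f\in\mathcal B$, the system \eqref{lin} has a unique solution $U\in\mathcal S$, and \eqref{CL} holds.
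\end{prop}

\begin{proof}
\emph{Step 1: reductions.} As before, we may assume $w=0$. We can disregard $H$, which is recovered from $v$ and $\xi$ by integration. Applying Proposition~\ref{p:short} on successive intervals of length $T_0$, we obtain a unique solution on every bounded interval. (Compatibility is preserved because $v$ and $\theta$ are continuous with values in $B$.) Only the estimate remains to be proved.

Rigid fields have zero flux through $\partial S$, so $\int_F\div v=0$. The mean values thus satisfy
\[
\frac{\mathrm d}{\mathrm dt}\langle r\rangle=\langle f_1\rangle,\qquad c_v\br\,\frac{\mathrm d}{\mathrm dt}\langle\theta\rangle=\langle f_3\rangle .
\]
By \eqref{eps} they obey the required estimate, and by \eqref{T} they do not enter the equations for $v$ and $\xi$. Subtracting them, we may assume that $r,\theta,f_1,f_3$ have mean zero.

We now work on $(0,T)$ with $T<\infty$, without weight, and with constants independent of $T$ and $\eta$. Set
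\begin{align*}
\mathcal D&=\|U_0\|_{\mathcal I}+\|f_1\|_{L^p(W^{1,q})}+\|(f_2,f_3)\|_{L^p(L^q)}+\|g\|_{L^p},\\
\mathcal X&=\|r\|_{W^{1,p}(W^{1,q})}+\|(v,\theta)\|_{W^{2,1}_{q,p}}+\|\xi\|_{W^{1,p}},\\
\mathcal Y&=\|r\|_{L^p(L^\infty)}+\|(v,\theta)\|_{L^p(W^{1,\infty})}+\|\xi\|_{L^p},\\
\mathcal Z&=\|(r,v,\theta)\|_{L^p(L^2)}+\|\xi\|_{L^p}.
\end{align*}

\emph{Step 2: $\mathcal Z\leq C\mathcal D$.} Let $\phi=\|(f_1,f_2,f_3)\|_{L^2}+|g|$ and
\[
\mathcal E=\frac12\int_F\Big(\frac{R\bt}{\br}r^2+\br|v|^2+\frac{c_v\br}{\bt}\theta^2\Big)+\frac12\mathbb M\xi\cdot\xi .
\]
Multiply the equations for $r,v,\theta,\xi$ by $R\bt r/\br$, $v$, $\theta/\bt$, $\xi$, respectively, and add the results. The pressure terms cancel, and so do the two terms $\xi\cdot\mathcal T\sigma_l$. Hence
\[
\dot{\mathcal E}+\int_F\mathbb S(\nabla v):\nabla v+\frac\kappa{\bt}\int_F|\nabla\theta|^2\leq C\phi\sqrt{\mathcal E}.
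\]
Extend $v$ to $S$ by $\tl+\tom\times y$. Then $v\in H^1_0(\Omega)^3$ and $\mathbb S(\nabla v)=0$ in $S$. With $\lambda=\mu+\alpha>0$, integration by parts gives
\[
\int_F\mathbb S(\nabla v):\nabla v=\int_\Omega\big(\mu|\nabla v|^2+\lambda(\div v)^2\big).
\]
By Poincar\'e's inequalities in $\Omega$ and in $F$, there is $c_1>0$ such that
\begin{equation}\label{en}
\dot{\mathcal E}+c_1\big(\|v\|_{H^1}^2+|\xi|^2+\|\theta\|_{L^2}^2\big)\leq C\phi\sqrt{\mathcal E}.
\end{equation}
To recover the density, let $j=-\br\int_Fv\cdot\mathbf br$, so that $|j|\leq C\mathcal E$. We have
\[
\frac{\mathrm dj}{\mathrm dt}=\int_F\sigma_l:\nabla\mathbf br-\int_Ff_2\cdot\mathbf br-\br\int_Fv\cdot\mathbf b(f_1-\br\div v).
\]
The first integral contains the term $-R\bt\|r\|_{L^2}^2$. By Young's inequality,
\[
\frac{\mathrm dj}{\mathrm dt}+\frac{R\bt}2\|r\|_{L^2}^2\leq C\big(\|v\|_{H^1}^2+\|\theta\|_{L^2}^2+\phi^2\big).
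\]
Add a small multiple $\tau$ of this inequality to \eqref{en}. Then $\mathcal E_1=\mathcal E+\tau j$ is comparable to $\mathcal E$, and $\dot{\mathcal E}_1+c_2\mathcal E_1\leq C\phi^2$ with $c_2>0$. Since $p>2$, Young's convolution inequality gives $\|\mathcal E_1\|_{L^{p/2}}\leq C\mathcal D^2$, which is the claim.

\emph{Step 3: $\mathcal X\leq C(\mathcal D+\mathcal Y)$.} We say that a function is \emph{controlled} in a space if its norm is at most $C(\mathcal D+\mathcal Y)$. By \eqref{T}, $\xi$ is controlled in $W^{1,p}$. By \eqref{mr}, $\theta$ is controlled in $W^{2,1}_{q,p}$. The field $z=v-E\xi$ vanishes on $\partial F$, and
\begin{equation}\label{red}
\partial_tr+\br\div z=h_1,\qquad\br\,\partial_tz-\mu\Delta z-\lambda\nabla\div z+R\bt\nabla r=h_2 .
\end{equation}
Here $h_1=f_1-\br\div E\xi$ is controlled in $L^p(W^{1,q})$, and
\[
h_2=f_2-R\br\nabla\theta-\br E\dot\xi+\div\mathbb S(\nabla E\xi)
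\]
is controlled in $L^p(L^q)$. It suffices to control $r$ in $L^p(W^{1,q})$. Indeed, \eqref{mr} then controls $z$ in $W^{2,1}_{q,p}$, and the first equation of \eqref{red} controls $\partial_tr$ in $L^p(W^{1,q})$.

Apply $\br\div\DD$ to the second equation of \eqref{red}. Using $\DD\Delta z=z$ and $\br\div z=h_1-\partial_tr$, we find
\begin{equation}\label{ode}
\partial_t\big[(\mu+\lambda K)r+\br^2\div\DD z\big]+\pi_*Kr=h_3,
\end{equation}
where $h_3=\br\div\DD h_2+(\mu+\lambda K)h_1$ is controlled in $L^p(W^{1,q})$. Set
\[
\Pi_1=2K-1,\qquad\Pi_{1/2}=2-2K .
\]
Then $\Pi_1+\Pi_{1/2}=1$ and $\Pi_kK=k\Pi_k\pm K_0$, with the upper sign for $k=1$ and the lower sign for $k=1/2$. Applying $\Pi_k$ to \eqref{ode} gives
\[
\partial_ts_k+\beta_ks_k=\Pi_kh_3\mp\pi_*K_0r+\beta_k\psi_k ,
\]
where
\[
s_k=(\mu+k\lambda)\Pi_kr+\psi_k,\qquad\psi_k=\pm\lambda K_0r+\br^2\Pi_k\div\DD z,\qquad\beta_k=\frac{k\pi_*}{\mu+k\lambda}>0 .
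\]
By Lemma~\ref{l:cos}, $K_0r$ and $\psi_k$ are controlled in $L^p(W^{1,q})$. Moreover $\|s_k(0)\|_{W^{1,q}}\leq C\mathcal D$. Duhamel's formula and Young's convolution inequality show that $s_k$ is controlled in $L^p(W^{1,q})$. Hence so are $\Pi_1r$ and $\Pi_{1/2}r$, and their sum is $r$.

\emph{Step 4: conclusion.} The embeddings $W^{1,q}\subset L^\infty$ and $W^{2,q}\subset W^{1,\infty}$ are compact. By Ehrling's lemma, $\mathcal Y\leq\tau\mathcal X+C_\tau\mathcal Z$ for every $\tau>0$. Steps 2 and 3 therefore give $\mathcal X\leq C_1\mathcal D$.

We apply this estimate to $e^{\eta t}(r,v,\theta,\xi)$. This function solves the same system, with the sources
\[
e^{\eta t}(f_1,f_2,f_3,g)+\eta e^{\eta t}(r,\br v,c_v\br\theta,\mathbb M\xi).
\]
The second term contributes at most $C_2\eta\mathcal X$ to $\mathcal D$, so it is absorbed if $\eta<\eta_0=1/(2C_1C_2)$. Letting $T\to\infty$ and using \eqref{trace}, we obtain \eqref{CL}.
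\end{proof}

\section{Proof of the Global Result}

\begin{proof}[Proof of Theorem~\ref{t:glob}]
We are in case (G), with $\eta<\eta_0$. Propositions~\ref{p:long} and \ref{p:nl} provide \eqref{CL} and \eqref{CN}, and \eqref{fix} holds for $\Lambda=2C_L\delta$ if $\delta_0$ is small. As in the proof of Theorem~\ref{t:loc}, we obtain a fixed point with $\|U\|\leq2C_L\delta$. It gives a global strong solution with $\rho\geq\br/2$ and $\dist(\ost,\partial\Omega)\geq\nu/2$. The uniqueness proved there applies on every bounded interval.

It remains to check \eqref{decay}. By Poincar\'e's inequality for $v-E\xi$ and by \eqref{trace}, the norm of $e^{\eta t}v$ in $W^{2,1}_{q,p}\cap L^\infty(B)$ is at most $C\delta$. We have
\[
(\rho-\br,u,\vartheta-\bt)\circ X=(r,Qv,\theta),\qquad(\dot a,\omega)=(Q\tl,Q\tom),
\]
and, for any scalar function $\varphi$,
\[
(\nabla\varphi)\circ X=QZ^\top\nabla(\varphi\circ X),\qquad(\partial_t\varphi)\circ X=\partial_t(\varphi\circ X)-Qv\cdot(\nabla\varphi)\circ X .
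\]
By (i) and (ii) in the proof of Proposition~\ref{p:nl}, the factors $Q$, $Z$, $v$ are bounded in $L^\infty(W^{1,q})$, and $\dot Q$, $\partial_tZ$ are bounded in $L^p_\eta(L^\infty)$. With these formulas, every term of \eqref{decay} is bounded by $C\|U\|$. For the term $\|a\|_{L^\infty}$ we use \eqref{eps}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dec}]
The bounds for $u$, $\dot a$ and $\omega$ follow from \eqref{decay} and Lemma~\ref{l:equiv}(b). Since $e^{\eta t}\nabla r$ is bounded by $C\delta$ in $W^{1,p}(L^q)$, we have $\|\nabla r(t)\|_{L^q}\leq C\delta e^{-\eta t}$. The mass and the volume of the gas are conserved, so $\rho(t)-\br$ has mean zero on $\oft$. The continuous function $r(t)$ therefore vanishes at some point of the connected set $\overline F$. Morrey's inequality on $F$ then gives $\|r(t)\|_{W^{1,q}}\leq C\|\nabla r(t)\|_{L^q}$, and we return to $\oft$ by Lemma~\ref{l:equiv}(b).
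\end{proof}

\end{document}
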